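# Two Sweeps Are Better Than One: Randomized Minimum Spanning Trees under Explorable Uncertainty

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the minimum spanning tree problem under explorable uncertainty, each edge weight lies in a known interval and can be revealed at a cost. Since 2015 the optimal randomized competitive ratio has been known only to lie between $3/2$ and $1+1/\sqrt2\approx1.707$. We lower the upper bound to $1+1/\sqrt e<1.607$, for all matroids and arbitrary query costs. The algorithm tosses a coin between a cut-based and a cycle-based strategy. We show that both strategies explore the same hidden bipartite graph, so their worst cases cannot coincide. The same structure gives the exact randomized consistency–robustness trade-off for untrusted predictions, for every robustness $\beta\ge2.62$. We also prove that $3/2$ is the optimal ratio, under arbitrary costs, for certifying a given minimum basis, for sorting, and for hypergraph orientation.

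## 1. Introduction

### The problem

We are given a matroid $M$ on a ground set $E$. For the minimum spanning tree (MST) problem, $M$ is the graphic matroid. Each element $x$ has a query cost $c_x>0$ and an unknown weight $w_x$ in a known set $I_x$. As usual, $I_x$ is either a singleton or a bounded open interval $(L_x,U_x)$. Querying $x$ reveals $w_x$. We write $c(X)=\sum_{x\in X}c_x$.

A set $Q\subseteq E$ is a *certificate* if some basis has minimum weight for all $w'\in\prod_x I_x$ that agree with $w$ on $Q$. An algorithm queries adaptively until it has a certificate. Let $\mathrm{OPT}$ be the minimum cost of a certificate. A randomized algorithm is *$\rho$-competitive* if its expected cost is at most $\rho\cdot\mathrm{OPT}$ for every fixed instance and $w$.

In the learning-augmented version, the algorithm also receives a prediction $\hat w\in\prod_xI_x$. It is *$\alpha$-consistent* if it is $\alpha$-competitive whenever $\hat w=w$. It is *$\beta$-robust* if it is $\beta$-competitive for every $\hat w$.

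### Previous results

**MST.** The optimal deterministic ratio is $2$ [6], and no randomized algorithm beats $3/2$ [5, 13]. Megow, Meißner and Skutella [13] gave a $(1+1/\sqrt2)$-competitive algorithm for all matroids and costs. Later improvements apply only to restricted instances. Mathwieser and Çela [12] obtained $3/2$ on cactus graphs. Ghasemi Nezhad [9] obtained $1+\sqrt{k/(2k+2)}$ when each block has at most $k$ uncertain non-tree edges, and $3/2$ for $k\le2$ with unit costs. That paper, from November 2026, records $1+1/\sqrt2$ as the best general bound.

**Predictions.** Erlebach, de Lima, Megow and Schlöter [7] determined the deterministic trade-off for graphs with unit costs. For integer robustness $\beta\ge2$, the optimal consistency is $1+1/\beta$.

**Related problems.** For certifying a basis that is promised to be minimum, the optimal deterministic ratio is $2$ [4]. For sorting, Halldórsson and de Lima [11] obtained randomized ratios $3/2$ with unit costs and $1+4/(3\sqrt3)\approx1.770$ with arbitrary costs. Hypergraph orientation asks for a lightest element of each set in a given family. Bampis et al. [1] obtained a ratio of about $1.618$ for it, assuming independent weights with known distributions.

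### New results

**Theorem 1.** For every matroid and arbitrary query costs, there is a polynomial-time randomized algorithm with competitive ratio $1+1/\sqrt e<1.607$.

**Theorem 2.** Let $\beta\ge(3+\sqrt5)/2\approx2.618$. For every matroid and arbitrary query costs, there is a polynomial-time randomized $\beta$-robust algorithm with consistency
$$1+\frac1{4(\beta-1)}.$$
With arbitrary costs, no randomized $\beta$-robust algorithm has smaller consistency, even for MST.

**Theorem 3.** With arbitrary query costs, the optimal randomized ratio is exactly $3/2$ for certifying a given minimum basis, for sorting, and for hypergraph orientation. The first two algorithms run in polynomial time.

Running times assume an independence oracle and exact sampling of random reals.

The results also improve on [7] at robustness $2$. Run the algorithm of Theorem 2, for $\beta=(3+\sqrt5)/2$, with probability $0.38$, and that of Theorem 1 otherwise. This is $2$-robust and $1.44$-consistent, whereas the deterministic optimum is $1.5$.

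### The main idea

Megow et al. [13] treat the problem as a kind of online vertex cover. Non-tree edges arrive one at a time, and each reveals the tree edges it competes with. The competition graph is not known in advance, because queries change the tree. By duality, one can instead let the tree edges arrive.

These two processes make different queries and pass through different trees. Nevertheless, they see the same neighbourhoods at every element where a query can be wasted (Lemma 6). One process is expensive where this common graph has low load, and the other where it has high load. Averaging them gives Theorem 1.

## 2. The hidden graph

We write $\mathrm{cl}$ for closure, $\mathrm{rk}$ for rank, and $C(g,T)$ for the fundamental circuit of $g\notin T$ with respect to a basis $T$. For $x\in T$, we have $x\in C(g,T)$ if and only if $g\notin\mathrm{cl}(T-x)$.

The *greedy basis* $T$ of a total order consists of the elements not spanned by their predecessors. Every initial segment $X$ of the order is spanned by $T\cap X$, and each $g\notin T$ comes last in $C(g,T)$.

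An element lies in every minimum basis if it is not spanned by the other elements of at most its weight. It lies in no minimum basis if it is spanned by strictly lighter elements.

### 2.1 Stable states

A *state* is the set of elements queried so far. An element is *known* if it has been queried or its uncertainty set is a singleton. Otherwise it is *open*. An element is *mandatory* if it belongs to every certificate.

We use three orders, always breaking ties by a fixed indexing of $E$. Let $\varepsilon>0$ be infinitesimal.

- The *true order* $\prec$ sorts by $w_x$.
- The *lower order* sorts known elements by $w_x$ and open elements by $L_x+\varepsilon$.
- The *upper order* sorts known elements by $w_x$ and open elements by $U_x-\varepsilon$.

Let $T_L$ and $T_U$ be the greedy bases of the lower and upper orders. The state is *stable* if $T_L=T_U$.

Let $x$ be open. Every element of weight at most $L_x$ precedes $x$ in the lower order. Every predecessor of $x$ in the upper order has weight below $U_x$. So, keeping all other weights fixed:

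**(F1)** If $x\in T_L$, moving $w_x$ close enough to $L_x$ puts $x$ in every minimum basis.

**(F2)** If $x\notin T_U$, moving $w_x$ close enough to $U_x$ puts $x$ in no minimum basis.

The next lemma is the preprocessing of [13].

**Lemma 4.** Every element of $T_L\setminus T_U$ is open and mandatory.

*Proof.* If $x$ is known, its predecessors in the upper order also precede it in the lower order. Hence a known element of $T_L$ lies in $T_U$. An open element of $T_L\setminus T_U$ is mandatory by (F1) and (F2). ∎

To *stabilize* means to query elements of $T_L\setminus T_U$ until the state is stable. This queries only mandatory elements.

Our algorithms begin by stabilizing. Call the resulting state $Q_0$ and its basis $T_0$. The open elements of $T_0$ are the *rows*, and the other open elements are the *columns*. We say that:

- a row is *above* another if it comes later in the upper order of $Q_0$;
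- a column is *before* another if it comes earlier in the lower order of $Q_0$.

From now on, all stable states contain $Q_0$, and $T$ denotes the basis of the current one. A query moves an element later in the lower order and earlier in the upper order. Hence rows that are still open remain in $T$, and columns that are still open remain outside $T$.

Since $T$ is greedy for both orders, the following holds for $g\notin T$ and $x\in C(g,T)-g$.

**(F3)** If $x$ is known and $g$ is open, then $w_x\le L_g$. If $x$ is open and $g$ is known, then $U_x\le w_g$. If both are known, then $x\prec g$.

An open row $a$ and an open column $b$ are in *conflict* if $a\in C(b,T)$ and $L_b<U_a$. By (F3), a stable state without conflicts is a certificate.

**Duality.** Replace $M$ by its dual, negate all weights and intervals, and reverse the indexing. This preserves certificates, stable states and conflicts. It exchanges rows with columns and "above" with "before".

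### 2.2 Exposed pairs

A pair consisting of an open row $a$ and an open column $b$ is *exposed* if at least one of the following holds:

**(A)** $b$ has no conflict with a row above $a$.

**(B)** $a$ has no conflict with a column before $b$.

The two conditions are dual. An exposed pair need not be a conflict. We will use the following fact.

**(F4)** Under (A), if $L_b<U_a$, then every $g\in C(b,T)\setminus\{a,b\}$ precedes $a$ in the upper order.

Indeed, a known $g$ has $w_g\le L_b<U_a$ by (F3). An open $g$ is a row. If it were above $a$, then $U_g\ge U_a>L_b$, so it would conflict with $b$.

The next lemma is a form of the standard witness-set argument [3, 6, 13].

**Lemma 5.** Every certificate contains an end of every exposed conflict.

*Proof.* Let the conflict be $(a,b)$. By duality, assume (A). By (F4), all elements of $C(b,T)\setminus\{a,b\}$ have weight below $U_a$. Move $w_b$ below $U_a$, and then move $w_a$ close to $U_a$. Now $a$ is the unique heaviest element of a circuit, so it lies in no minimum basis. By (F1), a different choice of $w_a$ puts $a$ in every minimum basis. Hence no certificate avoids both $a$ and $b$. ∎

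The following is our main structural lemma.

**Lemma 6.** Let $z$ be a row or column that is not mandatory. There is a set $\Gamma(z)$ of elements of the opposite type, depending only on the instance, $Q_0$ and $w$, such that in every stable state, an exposed pair $\{z,x\}$ is a conflict if and only if $x\in\Gamma(z)$.

*Proof.* By duality, let $z=b$ be a column. For a row $a$, define:

- $A$, the set of all rows below $a$, whether or not they have since been queried;
- $J$, the greedy basis of the contraction $M/(A+a)$ in the true order;
- $F_a=\mathrm{cl}(A\cup J)$.

Since $A+a\subseteq T_0$ is independent, $(A+a)\cup J$ is a basis. Thus $a\notin F_a$. Put
$$\Gamma(b)=\{a:\ L_b<U_a\text{ and }b\notin F_a\}.$$

Fix a stable state in which $(a,b)$ is exposed. We may assume $L_b<U_a$, since otherwise there is no conflict and $a\notin\Gamma(b)$. Write $F=F_a$ and $F'=\mathrm{cl}(T-a)$. We must show that $b\in F$ if and only if $b\in F'$.

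It suffices to find a set $I$ with
$$I\subseteq F\cap F'\quad\text{and}\quad b\in\mathrm{cl}(I+a).\tag{1}$$
If $b\in\mathrm{cl}(I)$, then $b$ lies in both flats. Otherwise the exchange property gives $a\in\mathrm{cl}(I+b)$. Then $b$ lies in neither flat, because neither contains $a$.

Let $T^-$ be the set of elements of $T$ that precede $a$ in the current upper order. Every element of $A$ precedes $a$ in that order, so
$$A\subseteq\mathrm{cl}(T^-)\subseteq F'.\tag{2}$$

*Case (B).* Let $X=\{g:w_g\le L_b\}$. We have $b\in\mathrm{cl}(X)$. Otherwise, moving $w_b$ close to $L_b$ would put $b$ in every minimum basis, and by (F2) $b$ would be mandatory.

Put $I=A\cup(J\cap X)$, so $I\subseteq F$. Since $X$ is an initial segment of the true order, $X\subseteq\mathrm{cl}(I+a)$. Hence $b\in\mathrm{cl}(I+a)$.

By (2), it remains to show $J\cap X\subseteq F'$. Suppose $g\in J\cap X$ is outside $F'$. As $g\ne a$, we have $g\notin T$ and $a\in C(g,T)$.

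- If $g$ is known, (F3) gives $U_a\le w_g\le L_b$, a contradiction.
- If $g$ is open, it is a column with $L_g<w_g\le L_b<U_a$. It is then before $b$ and in conflict with $a$, contradicting (B).

This proves (1).

*Case (A).* Put $I=T^-$. Then $I\subseteq F'$, and $b\in\mathrm{cl}(I+a)$ by (F4). It remains to show $I\subseteq F$.

The open elements of $I$ belong to $A$. We handle the known elements $x\in I$ by induction along $\prec$. If $x\in A\cup J$, then $x\in F$. Otherwise, the definition of $J$ gives
$$x\in\mathrm{cl}\big((A+a)\cup\{g:g\prec x\}\big).$$

Let $K$ be the set of known elements $k\in T$ with $k\succeq x$. We claim that every $g\prec x$ lies in $\mathrm{cl}(T\setminus K)$. This is immediate for $g\in T$. For $g\notin T$, (F3) shows that every known element of $C(g,T)-g$ precedes $g$ in the true order, so the circuit avoids $K$.

Since also $a\in T\setminus K$, we obtain
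$$x\in\mathrm{cl}\big(D\cup(T\setminus I)\big),\qquad\text{where }D=A\cup(I\setminus K).$$
By (2), $D+x\subseteq\mathrm{cl}(I)$. The set $T\setminus I$ is independent in $M/I$, so adding it to $D$ or to $D+x$ raises the rank by exactly $|T\setminus I|$. Therefore $\mathrm{rk}(D+x)=\mathrm{rk}(D)$.

The set $D$ consists of $A$ and of known elements of $I$ that precede $x$. By induction $D\subseteq F$, so $x\in F$. This proves (1). ∎

### 2.3 Balanced flows

We use a classical load-balancing construction; see [8]. Take a bipartite graph between *senders* and *receivers*, with positive costs on the vertices. Each non-isolated sender $v$ distributes $c_v$ units of flow $y_{vu}\ge0$ among its neighbours. The *load* of a receiver $u$ is
$$\ell_u=\frac1{c_u}\sum_vy_{vu}.$$

A flow minimizing $\sum_uc_u\ell_u^2$ is *balanced*. It can be found in polynomial time by convex quadratic programming. In a balanced flow, each sender uses only its least loaded neighbours, since otherwise a small shift would decrease the objective. For a non-isolated sender $v$, let $\ell_v>0$ be this least load. Then
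$$\ell_v\le\ell_u\text{ for every edge }vu,\qquad\text{with equality if }y_{vu}>0.\tag{3}$$

## 3. Proof of Theorem 1

### The algorithm

**Row sweep with parameter $\gamma>0$.** Maintain a set $\mathcal A$ of accepted rows, initially empty. Each accepted row $a$ keeps the list $N(a)$ it had when it was accepted. Write $N(X)=\bigcup_{a\in X}N(a)$. While a conflict exists:

1. Let $a$ be the highest row that has a conflict. Let $N(a)$ be the set of columns in conflict with $a$.
2. Test whether $c(X)\le\gamma\,c(N(X))$ for all $X\subseteq\mathcal A+a$.
3. If so, *accept* $a$: query it and add it to $\mathcal A$. If not, *reject* $a$: query all of $N(a)$.
4. Stabilize.

**Column sweep.** This is the dual procedure. It takes the first column that has a conflict and lists the rows in conflict with it. It applies the same test to this column and the accepted columns, and queries either the column or its list.

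**The algorithm.** Stabilize. Draw $\gamma\in[e^{-1/2},e^{1/2}]$ with distribution function
$$\Phi(s)=\Pr[\gamma\le s]=\left(\tfrac12+\ln s\right)^2\qquad(e^{-1/2}\le s\le e^{1/2}).$$
Then toss a fair coin and run the row sweep or the column sweep.

The test in step 2 is Hall's condition and takes one maximum-flow computation. Every iteration queries a new element. So the algorithm runs in polynomial time and ends with a certificate.

### Analysis

Fix $w$ and an optimal certificate $O$. Let $O_{\rm row}$ be the set of rows in $O$, and let $Z$ be the set of columns outside $O$. We bound the cost spent on $Z$. These columns are not mandatory, so stabilization never queries them.

Let $H$ be the bipartite graph joining $a\in O_{\rm row}$ to $b\in Z$ when $a\in\Gamma(b)$. **The graph $H$ depends on neither the coin nor $\gamma$.**

When a sweep forms the list of an element, all pairs of that element with open elements of the opposite type are exposed. Lemmas 5 and 6 therefore give:

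**(H1)** In the column sweep, the list of any $b\in Z$ consists of $H$-neighbours of $b$.

**(H2)** In the row sweep, suppose $N(a)$ meets $Z$. Then $a\in O_{\rm row}$, and $N(a)\cap Z$ is exactly the set of $H$-neighbours of $a$ that were open when the list was formed.

Take a balanced flow in $H$ from $O_{\rm row}$ to $Z$. Sums over $a$ below range over the non-isolated rows of $H$. If $\ell_b>0$, then $c_b=\sum_ay_{ab}/\ell_b$. So (3) gives, for every $t>0$,
$$c(\{b\in Z:\ell_b\ge t\})=\sum_{a:\ \ell_a\ge t}\frac{c_a}{\ell_a}.\tag{4}$$
The same identity holds with both inequalities strict.

**Lemma 7.** The column sweep spends at most $\sum_ac_a\min\{\gamma,1/\ell_a\}$ on $Z$.

*Proof.* This sweep queries a column of $Z$ only by accepting it. By (4), all columns of load at least $1/\gamma$ together cost
$$\sum_{a:\ \ell_a\ge1/\gamma}c_a/\ell_a.$$
Let $X$ be the set of accepted columns of $Z$ with load below $1/\gamma$. By (H1) and (3), every row in $N(X)$ has load below $1/\gamma$. The acceptance test gives
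$$c(X)\le\gamma\,c(N(X))\le\gamma\sum_{a:\ \ell_a<1/\gamma}c_a.$$
Add the two bounds. ∎

**Lemma 8.** Every column of $Z$ queried by the row sweep has load greater than $\gamma$.

*Proof.* Call $b\in Z$ *light* if $\ell_b\le\gamma$. Suppose some light column is queried, and consider the first rejection that does so. Let $a$ be the rejected row. Up to this moment, all light columns have been open.

Choose an inclusion-minimal $X\subseteq\mathcal A+a$ with $c(X)>\gamma\,c(N(X))$. All subsets of $\mathcal A$ pass the test, so $a\in X$. Let $B$ be the set of light columns in $N(X)$. It is nonempty, because $N(a)$ contains one. Let $X'\ne\emptyset$ be the set of rows in $X$ whose lists meet $B$. By minimality,
$$c(X\setminus X')\le\gamma\,c(N(X\setminus X'))\le\gamma\,c(N(X))-\gamma\,c(B).$$
Hence $c(X')>\gamma\,c(B)$.

Now take any $a'\in X'$. By (H2), it is a row of $H$ with a light neighbour. By (3), it sends all its flow to light columns. These columns were open when $N(a')$ was formed, so by (H2) they lie in $N(a')$, and hence in $B$. It follows that
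$$c(X')\le\sum_{b\in B}\ell_bc_b\le\gamma\,c(B),$$
a contradiction. ∎

By Lemma 8 and (4), the row sweep spends at most $\sum_{a:\,\ell_a>\gamma}c_a/\ell_a$ on $Z$. Averaging over the coin and $\gamma$, the expected cost spent on $Z$ is at most
$$\frac12\sum_ac_a\,h(1/\ell_a),\qquad\text{where } h(r)=\mathbb E[\min\{\gamma,r\}]+r\,\Phi(1/r).$$

The function $h$ is continuous. We check that $h\le2/\sqrt e$.

- For $r\le e^{-1/2}$, we have $h(r)=2r\le2/\sqrt e$.
- For $e^{-1/2}<r<e^{1/2}$, put $t=\ln r$. Then
$$\begin{aligned}h'(r)&=1-\Phi(r)+\Phi(1/r)-\tfrac1r\Phi'(1/r)\\&=1-(\tfrac12+t)^2+(\tfrac12-t)^2-2(\tfrac12-t)=0.\end{aligned}$$
- For $r\ge e^{1/2}$, $h(r)=\mathbb E[\gamma]$ is constant.

So the expected cost of the queried columns outside $O$ is at most $c(O_{\rm row})/\sqrt e$. The algorithm is self-dual. Hence the expected cost of the queried rows outside $O$ is at most $1/\sqrt e$ times the cost of the columns in $O$. All other queries lie in $O$. The expected total is therefore at most $(1+1/\sqrt e)\,c(O)$. ∎

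## 4. Proof of Theorem 2

Put $R=\beta-1$. The hypothesis on $\beta$ says that $1+1/R\le R$.

### 4.1 Lower bound

Take two parallel edges $a,b$ with $I_a=(0,2)$, $I_b=(1,3)$, $c_a=2R$ and $c_b=1$. Let the prediction be $(\hat w_a,\hat w_b)=(1/2,3/2)$. Let $p$ be the probability that the algorithm queries $a$ first.

If $w=(3/2,5/2)$, then $b$ is mandatory and $\{b\}$ is a certificate. The ratio is at least $1+2Rp$, so robustness forces $p\le1/2$.

If $w=\hat w$, then $a$ is mandatory and $\{a\}$ is a certificate. The ratio is at least $1+(1-p)/(2R)\ge1+1/(4R)$.

### 4.2 The algorithm

As in [7], we give the elements of the predicted optimum partners outside it. Here the partners come from a balanced flow. Other conflicts are handled by local-ratio payments [2].

**Planning.** Stabilize, and replace the predictions on $Q_0$ by the true weights. This changes nothing if $\hat w=w$. Now $Q_0$ is also stable for $\hat w$, so Lemmas 5 and 6 apply to $\hat w$.

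Compute an optimal certificate $\hat O$ for $\hat w$, which takes polynomial time [4]. Let $V$ be the set of rows and columns in $\hat O$, and let $W$ be the set of remaining rows and columns. For $u\in W$, let $\hat\Gamma(u)$ be the set given by Lemma 6 for $\hat w$. The definition in that proof computes it by greedy algorithms.

Join $v\in V$ to $u\in W$ when $v\in\hat\Gamma(u)$. Compute a balanced flow $y$ from $V$ to $W$, with loads $\ell$.

Draw $\theta$ uniformly from $(0,1]$, and define
$$\lambda=R/\theta,\qquad P=\{u\in W:\ell_u\le\lambda\},\qquad S=W\setminus P,\qquad m_u=\max\{\ell_u,R\}.$$
The algorithm will avoid $P$ when the prediction is correct, and is willing to query $S$. Note that
$$\lambda\ge R,\qquad\mathbb E[1/\lambda]=\frac1{2R},\qquad\Pr[u\in P]=\frac R{m_u}.\tag{5}$$

**Execution.** Each row or column $x$ has a *balance* $d_x$, initially $c_x$. To *pay* $\delta$ on $x$ means to decrease $d_x$ by $\delta$. Payments are only bookkeeping.

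Initially, all pairs $(v,u)$ with $y_{vu}>0$ are *pending*. An element of $S$ is *locked* while it belongs to a pending pair.

While a conflict exists, apply the first applicable rule below. Stabilize after each query.

**Rule 1.** Take a pending pair $(v,u)$ such that $u$ is open and either $v$ has been queried or $\{v,u\}$ is exposed. The pair is now *settled* and no longer pending.

- If $u\in S$, and $v$ has been queried or $\{v,u\}$ is a conflict, pay $y_{vu}/m_u$ on $u$.
- If $u\in P$ and $\{v,u\}$ is a conflict, let $\delta=\min\{y_{vu},d_v\}$. Pay $\delta$ on $v$ and $\delta/m_u$ on $u$.

**Rule 2.** Query an open element outside $P$ whose balance is zero.

**Rule 3.** Take an exposed conflict with no locked end. If an end lies in $P$, cancel all its pending pairs. Pay the smaller of the two balances on both ends. Query an end whose balance is now zero.

**The algorithm is well defined.** Suppose that a conflict exists and Rule 1 does not apply. We exhibit a conflict suitable for Rule 3.

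If no open element is locked, take any conflict of the highest row that has one. Otherwise, by duality, assume that some open column is locked. Let $u$ be the first such column, and let $(v,u)$ be pending. Since Rule 1 does not apply, $v$ is open and the pair is not exposed. So the first column $b$ in conflict with $v$ exists and is before $u$. The conflict $(v,b)$ is exposed, and neither end is locked.

Balances stay nonnegative. For $v\in V$ this is immediate. For $u\in W$, the Rule 1 payments total at most $\ell_uc_u/m_u\le c_u$, and they all precede the first Rule 3 step involving $u$.

Every step settles a pair or queries an element. So the algorithm stops with a certificate after polynomially many steps.

### 4.3 Consistency

Assume $w=\hat w$. We claim that whenever Rule 3 is reached, no element of $P$ is in a conflict.

Consider the first violation. So far, no element of $P$ has taken part in Rule 3. Rule 2 skips $P$, and elements of $P$ are not mandatory. Hence all of $P$ is open and no pair has been cancelled.

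By duality, assume that a column of $P$ has a conflict. Let $v$ be the highest row in conflict with a column of $P$. Then $(v,u)$ is exposed for every column $u\in P$. By Lemma 5, $v\in V$. By Lemma 6, $v$ has a neighbour in $P$. So by (3), all the flow of $v$ goes to columns of $P$.

Since Rule 1 does not apply, all pairs carrying this flow have been settled. As $v$ is still open, each was exposed when it was settled, and was therefore a conflict by Lemma 6. Their flows sum to $c_v$, so $d_v=0$. Thus Rule 2 applies, a contradiction.

The claim implies that no element of $P$ is ever queried, so all queries lie in $\hat O\cup S$. Using (5) and the inequality $1-R/\ell\le\ell/(4R)$, we get
$$\mathbb E[c(S)]=\sum_{u:\ \ell_u>R}c_u\Big(1-\frac R{\ell_u}\Big)\le\frac1{4R}\sum_uc_u\ell_u\le\frac{c(\hat O)}{4R}.$$

### 4.4 Robustness

Now let $w$ be arbitrary, and let $O$ be an optimal certificate for it. In this subsection, $Z$ is the set of all rows and columns outside $O$, and $\Gamma$ refers to the true weights.

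An element of $Z$ is queried only when its balance is zero. So the cost spent outside $O$ is at most the total payment on $Z$. We charge these payments to $O$ as follows.

**(a)** A payment on an element of $Z$ made at an exposed conflict, by Rule 1 or Rule 3, is charged to the other end. That end lies in $O$ by Lemma 5.

**(b)** Every other payment is made on some $u\in S$ through a pair $(v,u)$ where $v$ has already been queried. If $v\in O$, charge it to $v$.

**(c)** Suppose instead that $v\in Z$. By (3), all the flow of $v$ goes to $S$. So the payments through its pairs total at most $c_v/\lambda$, and Rule 1 never pays on $v$ itself. Since $v$ was queried, it received Rule 3 payments totalling $c_v$. We cover the payments through its pairs by multiplying the charges for those Rule 3 payments by $1+1/\lambda$.

A Rule 3 step of amount $\delta$ thus charges an end in $O$ at most $(1+1/\lambda)\delta\le R\delta$. We show that every $x\in O$ has expected charge at most $Rc_x$.

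**Elements $v\in O\cap V$.** Rule 1 steps with partners in $S$ charge $v$ at most $c_v/\lambda$ in total. Every other charge to $v$ comes with a payment $\delta$ on $v$ and is at most $(1+1/\lambda)\delta$. The total is at most $(1+2/\lambda)c_v$. By (5), its expectation is at most $(1+1/R)c_v\le Rc_v$.

**Elements $u\in O\cap W$.** Define
$$Y=\sum_{v\in V\cap Z:\ u\in\Gamma(v)}y_{vu}\ \le\ m_uc_u.$$
This quantity does not depend on $\theta$.

Suppose $u\in P$. By Lemma 6, the Rule 1 charges to $u$ total some $Y'\le Y$. These steps also pay $Y'/m_u$ on $u$. So the total charge is at most
$$Y'+R\,(c_u-Y'/m_u)\ \le\ Y+R\,(c_u-Y/m_u),$$
where the inequality uses $m_u\ge R$.

Suppose $u\in S$. Then only Rule 3 charges $u$, and only after all pairs of $u$ have been settled. Each pair counted in $Y$ was settled either with $v$ already queried, or while exposed and hence a conflict by Lemma 6. In both cases $y_{vu}/m_u$ was paid on $u$. So the total charge is at most $R\,(c_u-Y/m_u)$.

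By (5), the expected charge to $u$ is at most
$$\frac R{m_u}Y+R\Big(c_u-\frac Y{m_u}\Big)=Rc_u.$$

The expected cost of the algorithm is therefore at most $(1+R)\,c(O)=\beta\cdot\mathrm{OPT}$. ∎

## 5. Proof of Theorem 3

In the three problems of Theorem 3, the graph of competing pairs is known in advance, although it need not be bipartite.

**Lemma 9.** For every graph $G$ with positive vertex costs, there is a random vertex cover $X$ such that
$$\mathbb E[c(X\setminus O)]\le\tfrac12c(O)\quad\text{for every vertex cover }O.$$

*Proof.* By the minimax theorem, it suffices to take an arbitrary random vertex cover $O$ and construct an independent random cover $X$ with $\mathbb E[c(X\setminus O)]\le\frac12\mathbb E[c(O)]$.

Let $p_v=\Pr[v\in O]$, and let $O'$ be an independent copy of $O$. Independently draw $\tau\in[1/2,1]$ with $\Pr[\tau\ge s]=1/(2s)$ for $s\in[1/2,1]$. Put
$$X=\{v:p_v>\tau\}\ \cup\ \{v\in O':p_v\ge1-\tau\}.$$

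To see that $X$ is a cover, take an edge $uv$ with, say, $u\in O'$. If $u\notin X$, then $p_u<1-\tau$. Since $p_u+p_v\ge1$, we get $p_v>\tau$, so $v\in X$.

Fix a vertex $v$ and write $p=p_v$. If $p\le1/2$, then
$$\Pr[v\in X\setminus O]=(1-p)\cdot\frac p{2(1-p)}=\frac p2.$$
If $p>1/2$, then
$$\Pr[v\in X\setminus O]=(1-p)\Big(1-\frac{1-p}{2p}\Big)=\frac p2-\frac{(2p-1)^2}{2p}\le\frac p2.$$
Multiply by $c_v$ and sum. ∎

The distribution can be computed in polynomial time whenever minimum-weight vertex cover in $G$ can. Its marginals $q$ must lie in the vertex cover polytope and satisfy
$$\sum_{v\in O}c_v\big(q_v+\tfrac12\big)\ge\sum_vc_vq_v\quad\text{for every cover }O.$$
Separating these constraints is a minimum-weight vertex cover problem. The equivalence of separation and optimization [10] then yields $q$, together with a decomposition of $q$ into covers.

For each of the three problems, we now give a graph $G$ with two properties:

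1. Every certificate contains a vertex cover of $G$.
2. After querying any vertex cover of $G$, one can finish using only mandatory queries.

Querying the cover $X$ of Lemma 9 and then finishing costs at most $c(O)+c(X\setminus O)$, where $O$ is an optimal certificate. This gives ratio $3/2$. The graphs are those used in [4], [11] and [1]; we verify the two properties for completeness.

**Certifying a given minimum basis $B$.** Here a certificate must prove that $B$ is minimum. This means that for each $g\notin B$ and $x\in C(g,B)-g$, the current upper limit of $x$ is at most the current lower limit of $g$.

Join $x$ and $g$ if both are open and this inequality fails. Property 1 is immediate. After a cover has been queried, a failing pair has exactly one open end, and that end is mandatory. The graph is bipartite, so the algorithm is polynomial.

**Sorting.** Join two open elements if their intervals intersect. Their order cannot be determined without querying one of them.

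After querying a cover, repeatedly query any open element whose interval contains a known value. Such an element is mandatory. At the end, the open intervals are disjoint and contain no known value, so a sorted order is determined. The graph is an interval graph, so the algorithm is polynomial.

**Hypergraph orientation.** Call the first element of a set in the lower order its *leader*. If the leader is known, the set is solved. An open leader $a$ becomes the unique minimum of its set when $w_a$ is close to $L_a$. So $a$ is mandatory if another member of the set is certain to have weight below $U_a$.

Query such leaders until none remain. Then join each open leader $a$ to every other open member $b$ of its set with $L_b<U_a$. Changing only $w_a$ and $w_b$ can make $a$ the unique minimum, and can also make it non-minimum. This gives property 1.

Now suppose a cover has been queried, and consider an unsolved set whose leader was $a$ when $G$ was built.

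- If $a$ is still open, all its neighbours are known. Since the set is unsolved, it contains a known value below $U_a$. So $a$ is mandatory.
- If $a$ is known, the current leader $x$ is open and satisfies $w_a<U_a<U_x$, by the preprocessing. So $x$ is mandatory.

This gives property 2.

**Lower bound.** Use the two realizations of Section 4.1 with unit costs, each with probability $1/2$. Both have $w_a<w_b$, so they are valid inputs for all three problems. In each, the optimum is $1$. Any first query is wasted with probability $1/2$, so no algorithm has ratio below $3/2$. ∎

## 6. What remains open

We have not determined the optimal randomized ratio for MST. It now lies in $[3/2,\,1+1/\sqrt e]$. By Theorem 3, a lower bound above $3/2$ would have to exploit the fact that the algorithm does not know the tree. The optimal consistency also remains open for robustness below $(3+\sqrt5)/2$, and for unit costs.
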